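\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\begin{document}

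\title[Parton states and the Verlinde formula]{Zero modes of parton Hamiltonians\\ and the Verlinde formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the densest zero modes of the two-body $M$-clustering Hamiltonian in any finite number of Landau levels, on a compact Riemann surface of any genus, for all sufficiently large numbers of particles. We identify them with non-abelian theta functions. Hence they are counted by the Verlinde formula, as Wen's theory of parton states predicts, and their Hall conductance equals the filling factor. We also prove the conjecture of Ahari, Bandyopadhyay, Nussinov, Seidel and Ortiz that on the plane parton states span all zero modes.
\end{abstract}

\maketitle

\section{Introduction}

Parton states are wave functions of the fractional quantum Hall effect which are products of several Slater determinants. They were introduced by Jain in \cite{Jai89}. A product of $M$ determinants satisfies the $M$-clustering condition: it vanishes to order $M$ when two particles meet. It is therefore a zero mode of a non-negative two-body contact Hamiltonian of Trugman--Kivelson type \cite{TK85}. In the lowest Landau level this gives Laughlin's states. Wen and Niu \cite{WN90} predicted that there are $M^{g}$ such ground states on a surface of genus $g$. Klevtsov and Zvonkine \cite{KZ22} proved this, and computed the Chern character of the bundle that these states form over the Jacobian.

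With several Landau levels the same Hamiltonian is expected to produce non-abelian phases. Let $\Phi_{r}$ be the determinant which fills $r$ Landau levels. Wen \cite{Wen91,Wen99} argued that $\Phi_{r}^{M}$ is described by $SU(r)$ Chern--Simons theory at level $M$ together with a $U(1)$ factor, so that its degeneracy should be a Verlinde number. The zero modes for $M=3$ and two, three and four Landau levels were analysed in \cite{CBS17}, \cite{BCAONS18} and \cite{ABNSO23}. The last case carries Fibonacci anyons. In \cite{ABNSO23} it is conjectured that, for every $M$ and every number of Landau levels, parton states span all wave functions on the plane with the $M$-clustering property. In positive genus much less is known. As noted in \cite{CS26}, the rigorous results on these zero modes concern the disk and other geometries of genus zero.

Here we treat all $M$, any number $a+1$ of Landau levels, and every genus. Define integers $r,s$ and the filling factor $\nu$ by
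\begin{equation}\label{rs}
a=M(r-1)+s,\quad 0\leqslant s<M,\qquad \frac1\nu=\frac{M-s}{r}+\frac{s}{r+1}.
\end{equation}
The relevant parton state is $\Phi_{r}^{M-s}\Phi_{r+1}^{s}$. Suppose that the number of particles satisfies $N>r(r+1)(3g+5)$. We prove that there are no zero modes when the magnetic flux is less than $N/\nu+(g-1)(a+M)$, and that at this value of the flux their number is
\begin{equation}\label{count}
\nu^{-g}\,v_{g}(r,M-s;N)\,v_{g}(r+1,s;N),
\end{equation}
see Theorem \ref{main}. Here $v_{g}(n,k;N)$ is the Verlinde number at level $k$ for bundles of rank $n$ with fixed determinant of degree $-N$. We do not count the quasihole states which appear at larger flux on a compact surface. On the plane we describe all zero modes and prove the conjecture of \cite{ABNSO23}, see Theorem \ref{plane}.

Let us describe the proofs. On the plane we filter the zero modes by their leading terms in the antiholomorphic variables. The clustering condition forces an explicit factor in each leading coefficient, and products of determinants realize all its admissible multiples. This is the pattern of the specialization arguments for wheel conditions in \cite{FS94,Tsy18,FH19}. The two steps are versions, with bounded degrees, of Cavey's computation \cite[Section 3]{Cav22} of trailing terms of sections on the Hilbert scheme of $\BC^{2}$, and this part of the paper should be regarded as an application of his ideas.

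On a compact Riemann surface $C$ we regard the antiholomorphic variable as a fibre coordinate on a ruled surface $S\to C$. Zero modes then become sections of a line bundle on the Hilbert scheme $S^{[N]}$. The ideal of $N$ general points of $S$ is generated by the maximal minors of a map $\varphi$ built from two vector bundles on $C$, of ranks $r$ and $r+1$. This is a relative form of Gaeta's resolution, see \cite{GL22} for rational surfaces. A zero mode is a homogeneous polynomial in $\varphi$, whose degree is proportional to the excess of flux. At the critical flux it therefore depends only on the two bundles, that is, it is a non-abelian theta function. The use of spaces of bundles with maps to reach the Verlinde formula goes back to \cite{Tha94}, and we count the theta functions by the covering argument of \cite{DT94}.

Our comparison holds for sheaves over the Jacobian of $C$. As a result we also obtain the Chern character of the bundle of ground states, which extends the formula of \cite{KZ22} to all these phases.

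Section \ref{secplane} deals with the plane. Section \ref{seccurve} deals with compact surfaces and can be read independently. Throughout, $M\geqslant1$ and $a\geqslant0$ are integers, the ground field is $\BC$, and $x_{+}=\max(x,0)$.

\section{Parton realization of zero modes on the plane}\label{secplane}

\subsection{The space $\CZ$ and parton states}

We omit the Gaussian factor and write $w=\bar z$. The lowest $a+1$ Landau levels are then spanned by the monomials $z^{p}w^{q}$ with $q\leqslant a$. The group $\fS_{N}$ acts on $\BC[z,w]=\BC[z_{1},\dots,z_{N},w_{1},\dots,w_{N}]$ by permuting the pairs $(z_{i},w_{i})$. Let $\CZ$ be the space of $f\in\BC[z,w]$ such that:
\begin{enumerate}
\item $\deg_{w_{i}}f\leqslant a$ for all $i$;
\item $\sigma f=\sgn(\sigma)^{M}f$ for all $\sigma\in\fS_{N}$;
\item $f\in I_{ij}^{M}$ for all $i<j$, where $I_{ij}=(z_{i}-z_{j},w_{i}-w_{j})$.
\end{enumerate}
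A function of the opposite symmetry which satisfies (3) vanishes to order $M+1$, so the choice of sign in (2) loses nothing.

A \emph{Slater determinant of height at most $b$} is a polynomial $\det(z_{i}^{p_{j}}w_{i}^{q_{j}})_{1\leqslant i,j\leqslant N}$ with all $q_{j}\leqslant b$. For an integer $k$ and $0\leqslant t<M$ put $k^{(t)}=\lfloor (k+t)/M\rfloor$. We have
\begin{equation}\label{floor}
\sum_{t=0}^{M-1}k^{(t)}=k,\qquad \#\{t: k^{(t)}=l^{(t)}\}=(M-|k-l|)_{+}.
\end{equation}
Let $\CZ'$ be the span of the \emph{parton states} $f_{0}f_{1}\cdots f_{M-1}$, where $f_{t}$ is a Slater determinant of height at most $a^{(t)}$. An alternating polynomial lies in every $I_{ij}$, so $\CZ'\subset\CZ$.

\subsection{Leading coefficients}

Write $f=\sum_{\kappa}\phi_{\kappa}(f)w^{\kappa}$ with $\phi_{\kappa}(f)\in\BC[z]$, and order the exponents lexicographically. By (1) and (2), the largest exponent of a nonzero $f\in\CZ$ belongs to the finite set
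$$\Pi=\{\lambda\in\mathbb{Z}^{N}: a\geqslant\lambda_{1}\geqslant\cdots\geqslant\lambda_{N}\geqslant0\}.$$
For $\lambda\in\Pi$, let $\CZ_{\leqslant\lambda}\subset \CZ$ consist of the polynomials all of whose exponents are at most $\lambda$. Let $\fS_{\lambda}$ be the stabilizer of $\lambda$, and put
$$G_{\lambda}=\prod_{i<j}(z_{i}-z_{j})^{(M-\lambda_{i}+\lambda_{j})_{+}}.$$

\begin{Lem}\label{upper}
We have $\phi_{\lambda}(\CZ_{\leqslant\lambda})\subset G_{\lambda}\cdot\BC[z]^{\fS_{\lambda}}$.
\end{Lem}

\begin{proof}
Take $f\in\CZ_{\leqslant\lambda}$ and $i<j$ with $l=\lambda_{i}-\lambda_{j}<M$. Let $f'$ be the sum of those terms of $f$ whose exponent $\kappa$ agrees with $\lambda$ outside $\{i,j\}$ and satisfies $\kappa_{i}+\kappa_{j}=\lambda_{i}+\lambda_{j}$. The ideal $I_{ij}$ is homogeneous in each $w_{k}$ with $k\neq i,j$, and in the pair $(w_{i},w_{j})$. Hence $f'\in I_{ij}^{M}$.

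If $\kappa$ occurs in $f'$, then both $\kappa$ and its image under the transposition $(ij)$ occur in $f$. Thus $\kappa_{i},\kappa_{j}\leqslant\lambda_{i}$, and consequently $\kappa_{i},\kappa_{j}\geqslant\lambda_{j}$. So
$$f'=f''\cdot(w_{i}w_{j})^{\lambda_{j}}\prod_{k\neq i,j}w_{k}^{\lambda_{k}},\qquad f''=\sum_{k=0}^{l}c_{k}(z)(w_{i}-w_{j})^{k}w_{j}^{l-k}.$$
Since $I_{ij}^{M}$ is $I_{ij}$-primary, $f''\in I_{ij}^{M}$. This means that $(z_{i}-z_{j})^{M-k}$ divides $c_{k}$. In particular $(z_{i}-z_{j})^{M-l}$ divides $c_{l}=\phi_{\lambda}(f)$.

It follows that $G_{\lambda}$ divides $\phi_{\lambda}(f)$. Both polynomials transform by $\sgn^{M}$ under $\fS_{\lambda}$, so the quotient is invariant.
\end{proof}

\begin{Lem}\label{lower}
We have $\phi_{\lambda}(\CZ'\cap\CZ_{\leqslant\lambda})\supset G_{\lambda}\cdot\BC[z]^{\fS_{\lambda}}$.
\end{Lem}

\begin{proof}
For $\kappa\in\Pi$, let $\Delta_{\kappa}$ be the product of $z_{i}-z_{j}$ over all $i<j$ with $\kappa_{i}=\kappa_{j}$. If $u\in\BC[z]^{\fS_{\kappa}}$, then
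$$f_{\kappa,u}=\frac{1}{|\fS_{\kappa}|}\sum_{\sigma\in\fS_{N}}\sgn(\sigma)\,\sigma(u\Delta_{\kappa}w^{\kappa})=u\Delta_{\kappa}w^{\kappa}+\text{lower terms}$$
is a linear combination of Slater determinants of height at most $\kappa_{1}$.

Apply this to $\lambda^{(t)}=(\lambda_{1}^{(t)},\dots,\lambda_{N}^{(t)})$ and to arbitrary $\fS_{\lambda^{(t)}}$-invariant polynomials $u_{t}$. By \eqref{floor}, the product $\prod_{t}f_{\lambda^{(t)},u_{t}}$ lies in $\CZ'\cap\CZ_{\leqslant\lambda}$, and its image under $\phi_{\lambda}$ is $G_{\lambda}\prod_{t}u_{t}$. The products $\prod_{t}u_{t}$ span a subalgebra $R$ of $\BC[z]^{\fS_{\lambda}}$.

Given an integer $k$, choose $t$ such that $M$ divides $k+t$. Then $\lambda_{i}\geqslant k$ if and only if $\lambda_{i}^{(t)}\geqslant(k+t)/M$. Hence $R$ contains $\sum_{\lambda_{i}\geqslant k}z_{i}^{p}$ for all $p$. Taking differences, it contains all power sums $\sum_{\lambda_{i}=k}z_{i}^{p}$, and these generate $\BC[z]^{\fS_{\lambda}}$.
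\end{proof}

\subsection{Equality of $\CZ$ and $\CZ'$}

We can now prove the conjecture of \cite{ABNSO23}. The conjecture allows any heights with sum at most $a$, and we see that the heights $a^{(t)}$ already suffice.

\begin{Thm}\label{plane}
Parton states span all zero modes, that is, $\CZ=\CZ'$. If $q$ and $y$ record the degrees in $z$ and $w$, then the character of $\CZ$ is
$$\sum_{n_{0}+\cdots+n_{a}=N}\frac{q^{\frac12\sum_{k,l}(M-|k-l|)_{+}n_{k}n_{l}-\frac12MN}\;y^{\sum_{k}kn_{k}}}{\prod_{k=0}^{a}(1-q)(1-q^{2})\cdots(1-q^{n_{k}})}.$$
\end{Thm}

\begin{proof}
Let $f\in\CZ$ have largest exponent $\lambda$. By Lemmas \ref{upper} and \ref{lower} there is $f'\in\CZ'\cap\CZ_{\leqslant\lambda}$ with $\phi_{\lambda}(f')=\phi_{\lambda}(f)$. Then $f-f'$ is zero or has a smaller largest exponent. Induction on $\Pi$ gives $f\in\CZ'$.

The lemmas also identify the successive quotients of the filtration $\{\CZ_{\leqslant\lambda}\}$ with the spaces $w^{\lambda}G_{\lambda}\BC[z]^{\fS_{\lambda}}$. If $n_{k}$ is the multiplicity of $k$ in $\lambda$, the character of this space is the corresponding summand.
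\end{proof}

\section{Theta realization of zero modes on a compact Riemann surface}\label{seccurve}

Let $C$ be a compact Riemann surface of genus $g\geqslant0$ with a metric of constant curvature. Let $T$ be its holomorphic tangent bundle, and let $L$ be a holomorphic line bundle of degree $d$, the magnetic flux. We keep the notation \eqref{rs} and put
$$m=r(r+1),\qquad d_{N}=\frac{N}{\nu}+(g-1)(a+M).$$
In this section we assume that
\begin{equation}\label{large}
N>m(3g+5).
\end{equation}

\subsection{Landau levels and a ruled surface}

The metric identifies the bundle of $(0,1)$-forms with $T$. Thus $\bar\partial$ gives operators $D\colon C^{\infty}(L\otimes T^{k})\to C^{\infty}(L\otimes T^{k+1})$. Let $\CH_{a}(L)\subset C^{\infty}(L)$ be the kernel of $D^{a+1}$.

\begin{Rk}
It is well known that $\CH_{a}(L)$ is the sum of the lowest $a+1$ Landau levels when $d\geqslant0$ and $d>(a+1)(2g-2)$, see \cite{IL94}. Indeed, give $L$ a metric of constant curvature. On sections of $L\otimes T^{k}$ the Kodaira--Nakano identity reads $DD^{*}-D^{*}D=c\deg(L\otimes T^{k})$, with a constant $c>0$. Hence on sections of $L$ we have, for every $a$,
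$$(D^{a+1})^{*}D^{a+1}=\prod_{k=0}^{a}(D^{*}D-\varepsilon_{k}),\qquad \varepsilon_{k}=c\sum_{j=1}^{k}\deg(L\otimes T^{j}).$$
These operators are non-negative, so $D^{*}D$ has no other eigenvalues below $\varepsilon_{a}$. By \eqref{large}, the two inequalities on $d$ hold for $d\geqslant d_{N}$.
\end{Rk}

\begin{Def}
The space of \emph{zero modes} $\CZ(L)$ consists of those $\psi\in\CH_{a}(L)^{\otimes N}$ which transform by $\sgn^{M}$ under $\fS_{N}$ and which, as smooth sections of $L^{\boxtimes N}$, vanish to order at least $M$ along every diagonal $x_{i}=x_{j}$ of $C^{N}$.
\end{Def}

Equivalently, $\CZ(L)$ is the kernel of the contact Hamiltonian, whose Hermitian form is the integral over the diagonals of the squared norm of the $(M-1)$-jet.

Elements of $\CH_{a}(L)$ are nearly holomorphic sections in the sense of Shimura \cite{Shi86}. We recall their algebraic description. Locally write the metric as $\rho|dz|^{2}$ and choose a smooth function $w$ with $\partial_{\bar z}w=\rho$. In holomorphic frames $D=\rho^{-1}\partial_{\bar z}$, and $Dw=1$. So the local solutions of $D^{a+1}\psi=0$ are the sums $\sum_{k\leqslant a}f_{k}(z)w^{k}$, with unique holomorphic coefficients $f_{k}$. In particular, the functions killed by $D^{2}$ are the local sections of a holomorphic bundle $V$ of rank two, with local frame $1,w$. We get
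\begin{equation}\label{V}
0\to\CO_{C}\to V\xrightarrow{D}T\to0,\qquad \CH_{a}(L)=H^{0}(C,\Sym^{a}V\otimes L).
\end{equation}

Let $\pi\colon S=\mathbb{P}(V)\to C$ be the ruled surface with $\pi_{*}\CO(1)=V$. Let $X=S^{[N]}$ be its Hilbert scheme of $N$ points, a smooth irreducible projective variety of dimension $2N$ \cite{Fog68}. A line bundle $R$ on $S$ gives two bundles on $X$. The first is the tautological bundle $R^{[N]}$, with fibre $H^{0}(Z,R|_{Z})$ at $Z$. The second is the line bundle $R_{(N)}$, obtained by descending $R^{\boxtimes N}$ to the symmetric product and pulling back to $X$. They are related by $\det R^{[N]}\cong R_{(N)}\otimes\det\CO^{[N]}$. Put
$$\CA_{L}=(\CO(a)\otimes\pi^{*}L)_{(N)}\otimes(\det\CO^{[N]})^{M}.$$
Since $a=(M-s)(r-1)+sr$, we have
\begin{equation}\label{A}
\CA_{L}\cong\big(\det\CO(r-1)^{[N]}\big)^{M-s-1}\otimes\det\big(\CO(r-1)\otimes\pi^{*}L\big)^{[N]}\otimes\big(\det\CO(r)^{[N]}\big)^{s}.
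\end{equation}

\begin{Lem}\label{hilb}
We have $\CZ(L)\cong H^{0}(X,\CA_{L})$.
\end{Lem}

\begin{proof}
By \eqref{V}, elements $\psi\in\CH_{a}(L)^{\otimes N}$ correspond $\fS_{N}$-equivariantly to holomorphic sections $\Psi$ of $(\CO(a)\otimes\pi^{*}L)^{\boxtimes N}$ on $S^{N}$. Evaluation of functions, $V_{x}\to\BC$, defines a smooth section $j\colon C\to S$, given in local coordinates by $z\mapsto(z,w(z))$. The section $\psi$ is the restriction of $\Psi$ to $j(C)^{N}$.

The forms $dz,dw$ are a basis of the complexified cotangent space of $C$. So restriction identifies holomorphic formal power series at a point of $j(C)^{N}$ with complex Taylor series on $C^{N}$, and it preserves orders of vanishing. Suppose that $\psi$ vanishes to order $M$ on a diagonal of $C^{N}$. Restrict the derivatives of $\Psi$ of order less than $M$ to the corresponding diagonal $S^{N-1}\subset S^{N}$. They vanish on $j(C)^{N-1}$, hence on a neighbourhood of it. Thus $\Psi$ vanishes to order $M$ on the whole of this irreducible diagonal. The converse is clear.

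It remains to use the standard description of $X$ in codimension one \cite{Bea83}. Let $Y\subset S^{N}$ be the open set where at most one pair of points coincides. Let $\widetilde Y$ be its blow-up along the diagonals, with exceptional divisor $\Xi$. Then $\widetilde Y/\fS_{N}$ is an open subset of $X$. Its complement, like that of $Y$ in $S^{N}$, has codimension at least two. The determinant of the evaluation map $\CO^{[N]}\to\CO^{\oplus N}$ on $\widetilde Y$ identifies the pull-back of $\det\CO^{[N]}$ with $\CO(-\Xi)\otimes\sgn$. Hence the sections of $\CA_{L}$ are exactly the $\Psi$ of type $\sgn^{M}$ which vanish to order $M$ on the diagonals.
\end{proof}

\subsection{The stack $\CB$ and the Verlinde bundle $\CW$}

For a family $G$ of vector bundles on $C$, we write $\Theta(G)=\det R\Gamma(C,G)^{-1}$. This is a line bundle on the base of the family.

Let $\CS_{n}$ be the stack of bundles $G$ of rank $n$ together with an isomorphism from $\det G$ to a fixed line bundle, whose degree is congruent to $-N$ modulo $n$. For $k\geqslant0$ the \emph{Verlinde number} is
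$$v_{g}(n,k;N)=\dim H^{0}(\CS_{n},\Theta(G)^{k}).$$
By \cite{BL94,Fal94,LS97} it is finite, and equals the dimension of the space of conformal blocks of $\mathfrak{sl}_{n}$ at level $k$ on $C$ with one point labelled by $k\omega_{j}$. Here $\omega_{j}$ is the fundamental weight with $j\equiv N \bmod n$, and $\omega_{0}=0$. It equals $1$ if $n=1$ or $k=0$. If $n$ divides $N$, then
\begin{equation}\label{verlinde}
v_{g}(n,k;N)=\Big(\frac{n}{n+k}\Big)^{g}\sum_{\substack{I\subset\{1,\dots,n+k\}\\ |I|=n}}\ \prod_{i\in I,\ j\notin I}\Big|2\sin\frac{\pi(i-j)}{n+k}\Big|^{g-1}.
\end{equation}
We abbreviate $v=v_{g}(r,M-s;N)\,v_{g}(r+1,s;N)$.

Let $\CB$ be the stack of triples $(F,E,\iota)$, where $F$ and $E$ are vector bundles on $C$ with
\begin{align*}
\rk F&=r, & \deg F&=\deg\Sym^{r-1}V-N=r(r-1)(1-g)-N,\\
\rk E&=r+1, & \deg E&=\deg\Sym^{r}V-N=r(r+1)(1-g)-N,
\end{align*}
and $\iota\colon\det E\to\det F\otimes(\det V)^{r}$ is an isomorphism. It is a fibre product of two stacks of bundles over the Picard stack, and the determinant morphisms are smooth. So $\CB$ is smooth, and
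\begin{equation}\label{dimB}
\dim\CB=\big(r^{2}+(r+1)^{2}-1\big)(g-1)=2m(g-1).
\end{equation}
Rescaling $F$ shows that the isomorphism class of a triple depends only on $F$ and $E$.

Let $\CB'\subset\CB$ be the open substack where the Harder--Narasimhan slopes of each of $F$ and $E$ satisfy $\mu_{\max}-\mu_{\min}\leqslant2$. It is of finite type. A Harder--Narasimhan stratum with ranks $n_{i}$ and decreasing slopes $\mu_{i}$ has codimension $\sum_{i<j}n_{i}n_{j}(\mu_{i}-\mu_{j}+g-1)$, see \cite{AB83}. All terms are non-negative, since for $g=0$ the slopes are integers. If $\mu_{\max}-\mu_{\min}>2$, one term exceeds $1$. Hence
\begin{equation}\label{codimB}
\operatorname{codim}(\CB\setminus\CB')\geqslant2,
\end{equation}
and the same holds with fixed determinants. We will often use that on a smooth stack, sections of a line bundle extend uniquely across a closed substack of codimension at least two.

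In parallel with \eqref{A}, define a line bundle on $\CB$ by
$$\Lambda_{L}=\Theta(F)^{M-s-1}\otimes\Theta(F\otimes L)\otimes\Theta(E)^{s}.$$
For $t\in\BC^{*}$, let $\gamma_{t}$ act on $F$ by $t^{r+1}$ and on $E$ by $t^{r}$. It multiplies both determinants by $t^{m}$, so it is an automorphism of every triple.

\begin{Lem}\label{weight}
The automorphism $\gamma_{t}$ acts on the fibres of $\Lambda_{L}$ by $t^{-m(d-d_{N})}$.
\end{Lem}

\begin{proof}
We have $\chi(F)=r^{2}(1-g)-N$, $\chi(F\otimes L)=\chi(F)+rd$ and $\chi(E)=(r+1)^{2}(1-g)-N$. So the weight is
$$-(r+1)\big((M-s)\chi(F)+rd\big)-rs\chi(E)=-m\Big(d-\frac N\nu-(g-1)(Mr+s)\Big),$$
and $Mr+s=a+M$.
\end{proof}

Let $P=\Pic^{\deg F}(C)$, and let $q\colon\CB\to P$ be the smooth morphism which sends a triple to $\det F$. We denote by $\theta$ the class of the principal polarization on any component of $\Pic(C)$. When $d=d_{N}$, put
$$\CW=(q|_{\CB'})_{*}\Lambda_{L}.$$

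\begin{Prop}\label{W}
Let $d=d_{N}$. Then $\CW$ is a vector bundle with $\ch\CW=v\,e^{\theta/\nu}$. For every $\eta\in\Pic^{0}(P)$ we have $H^{i}(P,\CW\otimes\eta)=0$ for $i>0$, and $h^{0}(P,\CW\otimes\eta)=\nu^{-g}v$.
\end{Prop}

\begin{proof}
Fix $\delta\in P$ and let $\CB'_{\delta}$ be the fibre of $\CB'$ over $\delta$. We first show that $h^{0}(\CB'_{\delta},\Lambda_{L})=v$. The choices of an isomorphism $\det F\cong\delta$ form a $\BC^{*}$-torsor over $\CB'_{\delta}$. This torsor is an open substack of $\CS_{r}\times\CS_{r+1}$ whose complement has codimension at least two. On it $\Theta(F\otimes L)\cong\Theta(F)$, because twisting $F$ by a point $x$ changes $\Theta(F)$ by the trivial line bundle $(\det F_{x})^{-1}$. So $\Lambda_{L}$ pulls back to $\Theta(F)^{M-s}\boxtimes\Theta(E)^{s}$, which has a $v$-dimensional space of sections. The automorphism $\gamma_{t}$ rescales the chosen isomorphism by $t^{\pm m}$, and by Lemma \ref{weight} it acts trivially on $\Lambda_{L}$. Hence each of these sections is independent of the choice, and descends to $\CB'_{\delta}$.

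Let $J=\Pic^{0}(C)$, and let $\CP$ be the Poincar\'e bundle on $C\times J$ which is trivial on $\{x_{0}\}\times J$ for a fixed $x_{0}\in C$. Consider
\begin{align*}
e&\colon J\to P, & \xi&\mapsto\delta\otimes\xi^{m},\\
\tau&\colon J\times\CB'_{\delta}\to\CB', & (\xi,F,E)&\mapsto(F\otimes\CP_{\xi}^{r+1},E\otimes\CP_{\xi}^{r}).
\end{align*}
Twisting is invertible, so $\tau$ identifies $J\times\CB'_{\delta}$ with $J\times_{P}\CB'$.

For a fixed bundle $G$ on $C$, the line bundle $\Theta(G\otimes\CP^{k})$ on $J$ depends only on the class of $G$ in $K(C)$, that is, on its rank and determinant. Its first Chern class is $k^{2}\rk(G)\,\theta$. Hence the restrictions of $\tau^{*}\Lambda_{L}$ to the slices $J\times\{\mathrm{pt}\}$ are all isomorphic to one line bundle $Q$, with
$$c_{1}(Q)=\big((M-s)r(r+1)^{2}+s(r+1)r^{2}\big)\theta=m^{2}\theta/\nu.$$
The see-saw theorem, applied on smooth charts of $\CB'_{\delta}$, gives $\tau^{*}\Lambda_{L}\cong Q\boxtimes\Lambda_{L}|_{\CB'_{\delta}}$. By flat base change, $e^{*}\CW\cong Q^{\oplus v}$.

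The map $e$ is finite \'etale and $e^{*}\theta=m^{2}\theta$. So $\CW$ is a vector bundle with the stated Chern character. The bundle $\CW\otimes\eta$ is a direct summand of $e_{*}(Q\otimes e^{*}\eta)^{\oplus v}$, and $Q$ is ample, so its higher cohomology vanishes. Finally, $h^{0}(P,\CW\otimes\eta)=\int_{P}v\,e^{\theta/\nu}=\nu^{-g}v$.
\end{proof}

\subsection{Resolutions of ideal sheaves}

For a triple in $\CB'$, put $U=F^{\vee}\otimes V^{\vee}\otimes E$. This bundle has rank $2m$ and slope $N/m$. By \eqref{V} we have $\mu_{\max}(V)-\mu(V)\leqslant|g-1|$. Tensor products of semistable bundles are semistable, so \eqref{large} gives
$$\mu_{\min}(U)\geqslant N/m-4-|g-1|>2g.$$
Consequently
\begin{equation}\label{vanish}
H^{1}(C,U)=H^{1}(C,U(-x-y))=0\qquad\text{for all }x,y\in C.
\end{equation}
The spaces $H^{0}(C,U)$ therefore form a vector bundle $p\colon\CM\to\CB'$, of rank $2N-2m(g-1)$. By \eqref{dimB}, the stack $\CM$ is smooth of dimension $2N$.

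Since $V^{\vee}\cong V\otimes(\det V)^{-1}$, an element of $H^{0}(C,U)$ is the same as a map on $S$
$$\varphi\colon\pi^{*}(F\otimes\det V)(-1)\longrightarrow\pi^{*}E.$$
Let $\CM^{\circ}\subset\CM$ be the open substack where $\varphi$ has rank $r$ outside a finite subset of $S$.

\begin{Lem}\label{codimM}
The complement of $\CM^{\circ}$ has codimension at least two in every fibre of $p$.
\end{Lem}

\begin{proof}
By \eqref{vanish}, the map $H^{0}(C,U)\to U_{x}\oplus U_{y}$ is surjective for $x\neq y$. Also $\CO(1)$ separates the points of each fibre of $\pi$. So the values of $\varphi$ at two distinct points of $S$ can be prescribed arbitrarily.

Matrices of size $(r+1)\times r$ and rank less than $r$ form a subvariety of codimension two. Consider the variety of triples $(\varphi,s_{1},s_{2})$, where $s_{1}\neq s_{2}$ are points of $S$ at which $\varphi$ has rank less than $r$. Its dimension is $h^{0}(U)+4-4=h^{0}(U)$. Its fibre over any $\varphi\notin\CM^{\circ}$ has dimension at least two, and the lemma follows.
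\end{proof}

Let $(F,E,\iota,\varphi)\in\CM^{\circ}$. Through $\iota$, the maximal minors of $\varphi$ define a map $\pi^{*}E\to\CO(r)$. They vanish in codimension two, so the Hilbert--Burch theorem \cite[Theorem 20.15]{Eis95} gives an exact sequence
\begin{equation}\label{res}
0\to\pi^{*}(F\otimes\det V)(-1)\xrightarrow{\ \varphi\ }\pi^{*}E\to I_{Z}(r)\to0
\end{equation}
for a finite subscheme $Z\subset S$. Recall that $R\pi_{*}\CO(-1)=0$ and $R\pi_{*}\CO(-2)=(\det V)^{-1}[-1]$. Pushing forward \eqref{res} and its twist by $\CO(-1)$, we find
\begin{equation}\label{push}
R\pi_{*}I_{Z}(r)\cong E,\qquad R\pi_{*}I_{Z}(r-1)\cong F.
\end{equation}
In particular, $Z$ has length $\chi(\Sym^{r}V)-\chi(E)=N$.

In a family, \eqref{res} gives a complex of vector bundles which resolves $\CO_{Z}(r)$ on every fibre. So the subschemes $Z$ form a flat family, and \eqref{res} and \eqref{push} hold over the base. We obtain a morphism
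$$h\colon\CM^{\circ}\to X.$$
Let $D_{Z}$ be the divisor on $C$ obtained by pushing forward the cycle of $Z$, and define
$$\alpha\colon X\to P,\qquad Z\mapsto\det(\Sym^{r-1}V)(-D_{Z}).$$

\begin{Prop}\label{h}
The morphism $h$ is dominant. On $\CM^{\circ}$ we have $\alpha\circ h=q\circ p$ and $h^{*}\CA_{L}\cong p^{*}\Lambda_{L}$.
\end{Prop}

\begin{proof}
An object of $\CM^{\circ}$ is determined by $Z$ up to a unique isomorphism. Indeed, \eqref{res} identifies $E$ with $\pi_{*}I_{Z}(r)$, and the map $\pi^{*}E\to I_{Z}(r)$ with evaluation. The kernel of this map determines $F$ and $\varphi$. Then $\iota$ is fixed by the requirement that the minors of $\varphi$ give the evaluation map. Thus $\CM^{\circ}$ has trivial stabilizers and $h$ is injective on points. The stack $\CM^{\circ}$ is nonempty by \eqref{codimB} and Lemma \ref{codimM}, and it has the same dimension as the irreducible variety $X$. So $h$ is dominant.

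By \eqref{push} there is an exact sequence $0\to F\to\Sym^{r-1}V\to\pi_{*}\CO_{Z}(r-1)\to0$. Taking determinants gives $\alpha\circ h=q\circ p$.

For every line bundle $R$ on $S$, the line bundle $\det R^{[N]}$ on $X$ is isomorphic to $\det R\Gamma(S,I_{Z}\otimes R)^{-1}$. So by \eqref{push}, the three determinants in \eqref{A} pull back to $\Theta(F)$, $\Theta(F\otimes L)$ and $\Theta(E)$.
\end{proof}

The image of $h$ may miss divisors of $X$. To control theta functions along these divisors we need a morphism in the opposite direction.

\begin{Prop}\label{beta}
There are an open subset $X'\subset X$, whose complement has codimension at least two, and a morphism $\beta\colon X'\to\CB$ such that:
\begin{enumerate}
\item $q\circ\beta=\alpha$;
\item every triple in $\CB'$ is isomorphic to $\beta(Z)$ for some $Z\in X'$;
\item there is an injective map of sheaves $\beta^{*}\Lambda_{L}\to\CA_{L}|_{X'}$, which is an isomorphism if $r\geqslant2$.
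\end{enumerate}
\end{Prop}

\begin{proof}
Let $X'$ be the open set of those $Z$ for which
$$\mathrm{ev}_{k}\colon\Sym^{k}V\to\pi_{*}\CO_{Z}(k)$$
is surjective for each positive $k\in\{r-1,r\}$. By Nakayama's lemma, $\mathrm{ev}_{k}$ is surjective if $Z$ meets every fibre of $\pi$ in length at most $k+1$. So a subscheme outside $X'$ meets some fibre in length at least three. Among reduced subschemes this is a condition of codimension two. It also fails at a general point of the irreducible divisor of non-reduced subschemes. Hence $X\setminus X'$ has codimension at least two.

The universal subscheme is finite and flat over $X$. So for these $k$ the kernels of $\mathrm{ev}_{k}$ form a vector bundle on $C\times X'$, with determinant $\det(\Sym^{k}V)(-\mathcal{D})$. Here $\mathcal{D}\subset C\times X'$ is the family of the divisors $D_{Z}$. Put
$$E_{Z}=\ker\mathrm{ev}_{r},\qquad F_{Z}=\begin{cases}\ker\mathrm{ev}_{r-1}&\text{if }r\geqslant2,\\ \CO_{C}(-D_{Z})&\text{if }r=1.\end{cases}$$
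The formula for the determinants provides $\iota$. This defines $\beta$ and proves (1).

Given a triple $(F,E,\iota)$ in $\CB'$, Lemma \ref{codimM} provides a point of $\CM^{\circ}$ above it. Let $Z$ be the image of this point under $h$. By \eqref{push}, the maps $\mathrm{ev}_{r-1}$ and $\mathrm{ev}_{r}$ are surjective, with kernels $F$ and $E$. So $Z\in X'$, $F_{Z}\cong F$ and $E_{Z}\cong E$. This proves (2).

We have $\Theta(E_{Z})\cong\det\CO(r)^{[N]}$ on $X'$. Let $G$ be $\CO_{C}$ or $L$. If $r\geqslant2$, then in the same way
$$\Theta(F_{Z}\otimes G)\cong\det\big(\CO(r-1)\otimes\pi^{*}G\big)^{[N]}.$$
If $r=1$, then $\Theta(F_{Z}\otimes G)\cong\det H^{0}(D_{Z},G|_{D_{Z}})$. The universal subscheme is reduced, so it lies in the preimage of $\mathcal{D}$. This gives a map $H^{0}(D_{Z},G|_{D_{Z}})\to H^{0}(Z,\pi^{*}G|_{Z})$ of vector bundles of rank $N$ on $X'$. It is an isomorphism when $Z$ consists of points in distinct fibres, so its determinant is an injective map of sheaves. The exponents in \eqref{A} are non-negative, and the tensor product of these maps gives (3).
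\end{proof}

\subsection{Isomorphism between $\alpha_{*}\CA_{L}$ and $\CW$}

We now compare sections by means of $h$ and $\beta$.

\begin{Thm}\label{iso}
If $d<d_{N}$, then $\alpha_{*}\CA_{L}=0$. If $d=d_{N}$, then $\alpha_{*}\CA_{L}\cong\CW$.
\end{Thm}

\begin{proof}
Let $\Omega\subset P$ be open and let $\Psi$ be a section of $\CA_{L}$ over $\alpha^{-1}(\Omega)$. By Proposition \ref{h}, $h^{*}\Psi$ is a section of $p^{*}\Lambda_{L}$ over the part of $\CM^{\circ}$ above $\Omega$, and it is nonzero if $\Psi$ is nonzero. By Lemma \ref{codimM} it extends to a section $\sigma$ over the part of $\CM$ above $\Omega$.

For a fixed triple $b$, the function $\varphi\mapsto\sigma(b,\varphi)$ is a polynomial on the vector space $\Hom(F\otimes V,E)$, with values in the fibre of $\Lambda_{L}$ at $b$. The automorphism $\gamma_{t}$ of $b$ sends $\varphi$ to $t^{-1}\varphi$. Lemma \ref{weight} therefore gives
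$$\sigma(b,t^{-1}\varphi)=t^{-m(d-d_{N})}\sigma(b,\varphi).$$
So this polynomial is homogeneous of degree $m(d-d_{N})$. If $d<d_{N}$, then $\sigma=0$ and hence $\Psi=0$.

Now let $d=d_{N}$. Then $\sigma$ does not depend on $\varphi$, so it is the pull-back of a section of $\Lambda_{L}$ over $\CB'\cap q^{-1}(\Omega)$. We obtain an injective map of $\CO_{P}$-modules $\alpha_{*}\CA_{L}\to\CW$.

Conversely, a section of $\Lambda_{L}$ over $\CB'\cap q^{-1}(\Omega)$ extends to $q^{-1}(\Omega)$ by \eqref{codimB}. By Proposition \ref{beta}, its pull-back under $\beta$ gives a section of $\CA_{L}$ over $X'\cap\alpha^{-1}(\Omega)$, which in turn extends to $\alpha^{-1}(\Omega)$. If the result is zero, then by Proposition \ref{beta}(2) and (3) the original section vanishes at every point of the smooth stack $\CB'\cap q^{-1}(\Omega)$, so it is zero. We obtain an injective map $\CW\to\alpha_{*}\CA_{L}$.

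Both sheaves are coherent on the projective variety $P$. Each embeds in the other, so they have the same Hilbert polynomial, and both embeddings are isomorphisms.
\end{proof}

\subsection{Degeneracy and Hall conductance}

Let $\mathcal{L}$ be the Poincar\'e bundle on $C\times\Pic^{d}(C)$ which is trivial on $\{x_{0}\}\times\Pic^{d}(C)$. The definition of $\CA_{L}$, applied to $\mathcal{L}$, gives a line bundle $\CA_{\mathcal{L}}$ on $X\times\Pic^{d}(C)$. Let $\CG$ be its direct image on $\Pic^{d}(C)$. As in \cite{KZ22}, this is the sheaf of ground states over the space of Aharonov--Bohm fluxes. If $\CG\neq0$, the Hall conductance is the number $\sigma_{H}$ such that $c_{1}(\CG)/\rk\CG=-\sigma_{H}\theta$.

\begin{Thm}\label{main}
Let $M\geqslant1$, $a\geqslant0$ and $g\geqslant0$, define $r,s,\nu$ by \eqref{rs}, and let $N>r(r+1)(3g+5)$. Let $L$ be any line bundle of degree $d$ on $C$.
\begin{enumerate}
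\item If $d<d_{N}$, then $\CZ(L)=0$.
\item If $d=d_{N}$, then $\CZ(L)\cong H^{0}(\CB,\Lambda_{L})$, and
$$\dim\CZ(L)=\nu^{-g}\,v_{g}(r,M-s;N)\,v_{g}(r+1,s;N).$$
\item If $d=d_{N}$, then $\CG$ is a vector bundle with fibres $\CZ(L)$, and $\ch\CG=\rk(\CG)\,e^{-\nu\theta}$. In particular $\sigma_{H}=\nu$ whenever $\CG\neq0$.
\end{enumerate}
\end{Thm}

\begin{proof}
By Lemma \ref{hilb} we have $\CZ(L)\cong H^{0}(P,\alpha_{*}\CA_{L})$. So (1) and (2) follow from Theorem \ref{iso}, Proposition \ref{W} and \eqref{codimB}.

For (3), fix $L$ as the origin of $\Pic^{d}(C)$. The line bundle $\CA_{\mathcal{L}}\otimes\CA_{L}^{-1}$ is the pull-back of the descent of $(\mathcal{L}\otimes L^{-1})^{\boxtimes N}$ to $\Sym^{N}C\times\Pic^{d}(C)$. By the autoduality of the Jacobian it equals $(\alpha\times\mathrm{id})^{*}\mathcal{Q}$, where $\mathcal{Q}$ is a normalized Poincar\'e bundle which exhibits $\Pic^{d}(C)$ as the dual of $P$. By the projection formula and Theorem \ref{iso}, $\CG$ is the direct image of $\CW\otimes\mathcal{Q}$ from $P\times\Pic^{d}(C)$.

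The vanishing in Proposition \ref{W} now shows that $\CG$ is locally free with the stated fibres, and that it is the Fourier--Mukai transform of $\CW$. On cohomology this transform sends $e^{c\theta}$ to $c^{g}e^{-\theta/c}$, see \cite{Muk87}. Taking $c=1/\nu$ gives the formula for $\ch\CG$.
\end{proof}

\begin{Rk}
Here are some values of \eqref{count}. For $a=0$ it is the Laughlin degeneracy $M^{g}$. For $s=0$, $g=1$ and $N$ divisible by $r$ it is $\binom{M+r-1}{r}$. For $M=3$ and even $N$, the three models of \cite{CBS17,BCAONS18,ABNSO23} give the following table.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
a+1&\text{state}&\nu&\dim\CZ(L)\\ \hline
2&\Phi_{1}^{2}\Phi_{2}&2/5&5^{g}\\
3&\Phi_{1}\Phi_{2}^{2}&1/2&2^{2g-1}(2^{g}+1)\\
4&\Phi_{2}^{3}&2/3&2\,(3/2)^{g}\big((5+\sqrt5)^{g-1}+(5-\sqrt5)^{g-1}\big)
\end{array}
$$
The last line gives $1,6,45$ for $g=0,1,2$. In the middle line $d_{N}$ is also an integer for odd $N$, and the degeneracy is then $2^{2g-1}(2^{g}-1)$.
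\end{Rk}

Finally we write down the ground states of the phase $\Phi_{r}^{M}$ in higher genus. Suppose that $g\geqslant2$, $r\geqslant2$, $s=0$, that $r$ divides $N$, and that $d=d_{N}$. Let $A$ be a semistable bundle of rank $M$ with $\det A\cong L$. Its slope is $N/r+r(g-1)$. By \eqref{large}, the bundles $A\otimes T^{k}$ with $0\leqslant k<r$ have slope greater than $2g-2$. So $\Sym^{r-1}V\otimes A$ has no $H^{1}$, and $\CH_{r-1}(A)=H^{0}(C,\Sym^{r-1}V\otimes A)$ has dimension $MN$. Define, up to a scalar,
$$\psi_{A}(x_{1},\dots,x_{N})=\det\big(\CH_{r-1}(A)\to A_{x_{1}}\oplus\cdots\oplus A_{x_{N}}\big)\in L_{x_{1}}\otimes\cdots\otimes L_{x_{N}}.$$
If $A$ is a sum of line bundles, then $\psi_{A}$ is a product of $M$ Slater determinants. In general it is the parton state in a background $SU(M)$ gauge field, as in \cite{Wen91,Wen99}.

\begin{Cor}
Under these assumptions the states $\psi_{A}$ belong to $\CZ(L)$ and span it.
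\end{Cor}

\begin{proof}
We have $\chi(F\otimes A)=0$, so $\Theta(F\otimes A)$ has a canonical section $\vartheta_{A}$. The bundles $A$ and $\CO^{M-1}\oplus L$ have the same class in $K(C)$, so $\Theta(F\otimes A)\cong\Lambda_{L}$.

Choose an $M$-th root $L'$ of $L$. Then $F\otimes L'$ has degree $r(g-1)$, and $A\otimes L'^{-1}$ runs over all semistable bundles of rank $M$ with trivial determinant. The strange duality theorem \cite{Bel08,MO07} says that the $\vartheta_{A}$ span the sections of the $M$-th power of the theta bundle on the moduli space of semistable bundles of rank $r$ and degree $r(g-1)$. By \cite{DT94}, this space of sections has dimension $(M/r)^{g}v_{g}(r,M;N)$. By Theorem \ref{main} this is $\dim\CZ(L)$.

Every semistable $F$ is part of a triple in $\CB'$, so by Proposition \ref{beta}(2) the map $\beta^{*}$ is injective on the span of the $\vartheta_{A}$. Hence the sections $\beta^{*}\vartheta_{A}$ span $H^{0}(X,\CA_{L})$. The complex $R\Gamma(C,F_{Z}\otimes A)$ is represented by the evaluation map $\CH_{r-1}(A)\to H^{0}(Z,\CO_{Z}(r-1)\otimes\pi^{*}A)$, and $\beta^{*}\vartheta_{A}$ is its determinant. Under Lemma \ref{hilb} this determinant corresponds to $\psi_{A}$.
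\end{proof}

\begin{thebibliography}{BCAONS18}

\bibitem[ABNSO23]{ABNSO23} M.~T.~Ahari, S.~Bandyopadhyay, Z.~Nussinov, A.~Seidel, G.~Ortiz, \emph{Partons as unique ground states of quantum Hall parent Hamiltonians: the case of Fibonacci anyons}, SciPost Phys. 15 (2023), 043.

\bibitem[AB83]{AB83} M.~Atiyah, R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London A 308 (1983), 523--615.

\bibitem[BCAONS18]{BCAONS18} S.~Bandyopadhyay, L.~Chen, M.~T.~Ahari, G.~Ortiz, Z.~Nussinov, A.~Seidel, \emph{Entangled Pauli principles: the DNA of quantum Hall fluids}, Phys. Rev. B 98 (2018), 161118.

\bibitem[Bea83]{Bea83} A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

\bibitem[BL94]{BL94} A.~Beauville, Y.~Laszlo, \emph{Conformal blocks and generalized theta functions}, Comm. Math. Phys. 164 (1994), 385--419.

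\bibitem[Bel08]{Bel08} P.~Belkale, \emph{The strange duality conjecture for generic curves}, J. Amer. Math. Soc. 21 (2008), 235--258.

\bibitem[Cav22]{Cav22} I.~Cavey, \emph{Effective divisors and Newton--Okounkov bodies of Hilbert schemes of points on toric surfaces}, arXiv:2203.02843.

\bibitem[CBS17]{CBS17} L.~Chen, S.~Bandyopadhyay, A.~Seidel, \emph{Jain-2/5 parent Hamiltonian: structure of zero modes, dominance patterns, and zero mode generators}, Phys. Rev. B 95 (2017), 195169.

\bibitem[CS26]{CS26} J.~R.~Cruise, A.~Seidel, \emph{Non-Abelian fractional Chern insulators from an exactly solvable two-body model}, arXiv:2603.14722.

\bibitem[DT94]{DT94} R.~Donagi, L.~Tu, \emph{Theta functions for $SL(n)$ versus $GL(n)$}, Math. Res. Lett. 1 (1994), 345--357.

\bibitem[Eis95]{Eis95} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem[Fal94]{Fal94} G.~Faltings, \emph{A proof for the Verlinde formula}, J. Algebraic Geom. 3 (1994), 347--374.

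\bibitem[FH19]{FH19} B.~Feigin, Y.~Hu, \emph{Shuffle algebra realization of quantum affine superalgebra $U_{v}(\widehat{\mathfrak{D}}(2,1;\theta))$}, arXiv preprint, 2019.

\bibitem[FS94]{FS94} B.~Feigin, A.~Stoyanovsky, \emph{Functional models for representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. 28 (1994), 55--72.

\bibitem[Fog68]{Fog68} J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968), 511--521.

\bibitem[GL22]{GL22} T.~Goller, Y.~Lin, \emph{Gaeta resolutions and strange duality over rational surfaces}, arXiv preprint, 2022.

\bibitem[IL94]{IL94} R.~Iengo, D.~Li, \emph{Quantum mechanics and quantum Hall effect on Riemann surfaces}, Nuclear Phys. B 413 (1994), 735--753.

\bibitem[Jai89]{Jai89} J.~K.~Jain, \emph{Incompressible quantum Hall states}, Phys. Rev. B 40 (1989), 8079.

\bibitem[KZ22]{KZ22} S.~Klevtsov, D.~Zvonkine, \emph{Geometric test for topological states of matter}, Phys. Rev. Lett. 128 (2022), 036602.

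\bibitem[LS97]{LS97} Y.~Laszlo, C.~Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997), 499--525.

\bibitem[MO07]{MO07} A.~Marian, D.~Oprea, \emph{The level-rank duality for non-abelian theta functions}, Invent. Math. 168 (2007), 225--247.

\bibitem[Muk87]{Muk87} S.~Mukai, \emph{Fourier functor and its application to the moduli of bundles on an abelian variety}, Adv. Stud. Pure Math. 10 (1987), 515--550.

\bibitem[Shi86]{Shi86} G.~Shimura, \emph{On a class of nearly holomorphic automorphic forms}, Ann. of Math. 123 (1986), 347--406.

\bibitem[Tha94]{Tha94} M.~Thaddeus, \emph{Stable pairs, linear systems and the Verlinde formula}, Invent. Math. 117 (1994), 317--353.

\bibitem[TK85]{TK85} S.~Trugman, S.~Kivelson, \emph{Exact results for the fractional quantum Hall effect with general interactions}, Phys. Rev. B 31 (1985), 5280.

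\bibitem[Tsy18]{Tsy18} A.~Tsymbaliuk, \emph{PBWD bases and shuffle algebra realizations for $U_{v}(L\mathfrak{sl}_{n})$, $U_{v_{1},v_{2}}(L\mathfrak{sl}_{n})$, $U_{v}(L\mathfrak{sl}(m|n))$ and their integral forms}, arXiv:1808.09536.

\bibitem[Wen91]{Wen91} X.-G.~Wen, \emph{Non-Abelian statistics in the fractional quantum Hall states}, Phys. Rev. Lett. 66 (1991), 802.

\bibitem[Wen99]{Wen99} X.-G.~Wen, \emph{Projective construction of non-Abelian quantum Hall liquids}, Phys. Rev. B 60 (1999), 8827.

\bibitem[WN90]{WN90} X.-G.~Wen, Q.~Niu, \emph{Ground-state degeneracy of the fractional quantum Hall states in the presence of a random potential and on high-genus Riemann surfaces}, Phys. Rev. B 41 (1990), 9377.

\end{thebibliography}

\end{document}
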